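# Short Walks on Polytopes of Moderate Slack Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a polytope of corank $r$ has diameter at most $r^{O(\log(2+\log\Gamma/\log r))}$ if, for each facet, the positive slacks of the vertices agree up to a factor $\Gamma$. Earlier published bounds either grow like a fixed power of $\Gamma$ or have the form $r^{\Theta(\log r)}$. It follows that (1) the diameter is at most $r^{O(\log(1/\varepsilon))}\,\Gamma^{\varepsilon}$ for every $\varepsilon\in(0,\frac12]$; and (2) it is at most $r^{O(\log\log r)}$ whenever $\Gamma$ is quasi-polynomial in $r$. Corresponding bounds hold for integer systems $Ax\le b$ in terms of the largest subdeterminant of $(A\,|\,b)$.

## 1 Introduction

In 1957 Hirsch conjectured that any two vertices of a $d$-polytope with $n$ facets are joined by a path of at most $r:=n-d$ edges. As in Milatz [13], we call $r$ the *corank*. Santos [17] refuted the conjecture. Its surviving form, the *polynomial Hirsch conjecture*, asserts that the diameter is $r^{O(1)}$. This question lies beneath every analysis of the simplex algorithm in terms of the corank, including the study of Random-Edge in [13], because no pivoting rule can beat a shortest path.

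The known upper bounds are of two kinds. Those of the first kind ignore the numbers that describe the polytope. They go back to Larman [11] and to Kalai and Kleitman [8]. After refinements by Todd [20] and Sukegawa [19], Liu, Ge and Ye [12] recently obtained $r^{\frac12\log_2 r+O(1)}$. A polynomial bound is known for the circuit diameter, where the walk may leave the edges [16].

Bounds of the second kind depend on a numerical parameter.

- A lattice polytope in $[0,k]^d$ has diameter at most $kd$ [14, 10]; see [4, 5] for refinements.
- If $A$ is integral with subdeterminants at most $\Delta$, then $\{x: Ax\le b\}$ has diameter polynomial in $d$ and $\Delta$ [6, 1, 3]. Narayanan, Shah and Srivastava [15] proved a bound that is nearly linear in the largest $d\times d$ minor of $(A\,|\,b)$.
- For each facet, divide the largest distance of a vertex from its hyperplane by the smallest positive such distance. The maximum of these quotients is the *slack ratio* $\Gamma$. It is an affine invariant. A theorem of Kitahara and Mizuno [9] bounds the diameter by $O(nr\,\Gamma\log(r\Gamma))$.

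Each of these bounds grows like a fixed power of its parameter, that is, exponentially in the number of digits. So once $\Gamma$ is as large as $r^{\log r}$, knowing it has been of no help. Santos [18, Section 4.5] asked for bounds in terms of the number of digits instead.

**Our results.** We show that the dependence on $\Gamma$ is smaller than any power. Roughly speaking, the dimension in the Kalai–Kleitman bound $n^{O(\log d)}$ can be replaced by the number of digits of $\Gamma$ in base $r$. The results include unbounded polyhedra, and we do not assume simplicity.

**Theorem 1.** *Let $r\ge2$ and $\Gamma\ge1$. Every pointed polyhedron of corank at most $r$ and slack ratio at most $\Gamma$ has diameter at most*
$$r^{\,105\,\log_2\left(100+\frac{\log\Gamma}{\log r}\right)}.$$

This is $r^{O(\log\log r)}$ for $\Gamma\le 2^{(\log r)^{O(1)}}$. It is $r^{o(\log r)}$ throughout the range $\Gamma\le 2^{r^{o(1)}}$.

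**Theorem 2.** *Under the same assumptions, the diameter is at most $r^{O(\log(1/\varepsilon))}\,\Gamma^\varepsilon$ for every $\varepsilon\in(0,\frac12]$.*

**Theorem 3.** *Let $n\ge2$ and $k\ge1$, and let $P$ be a pointed polyhedron of one of the following forms.*

- (a) *$P=\{x:Ax\le b\}$ with $n$ inequalities, where $(A\,|\,b)$ is integral and its subdeterminants are at most $k$ in absolute value.*
- (b) *$P=\{x:Ax\le b\}$ with $n$ inequalities, where all entries of $A$ and all vertex coordinates are integers of absolute value at most $k$.*
- (c) *$P=\{x\in\mathbb R^n: Ax=b,\ x\ge0\}$, with all vertices in $\{0,\dots,k\}^n$.*

*Then $P$ has diameter at most $n^{O(\log(2+\log k/\log n))}$.*

These theorems do not settle the polynomial Hirsch conjecture. A rational polytope can have exponentially large slack ratio, and then we gain nothing over [8]. Our paths are also not monotone, so they do not yield a pivoting rule.

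From Kalai and Kleitman we take the idea of advancing from both ends of a long stretch of distance levels, always at the end where fewer facets are involved; see [7] for its abstract form. Their recursion then passes to a facet. Ours cuts the polytope with a half-space, and so makes progress on many facets at once. The half-space comes from linearizing a concave function of the slacks, a device familiar from reweighted $\ell_1$-minimization [2]. Only $O(\log r)$ cuts are ever present together, so Larman's bound takes us back to the original graph at polynomial cost.

## 2 Prelude: Walks in a ball

We first show the mechanism for Euclidean distances. This section is motivation and is not used later.

Place two tokens on points $a,b$ in the ball of radius $\rho$ around the origin, and let $p=(a+b)/2$. Name the tokens so that $\langle p,a\rangle\le\langle p,b\rangle$. The half-space $H=\{x:\langle p,x-a\rangle\ge0\}$ contains both tokens, and every $x\in H$ satisfies
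$$\Bigl\|\frac{x+b}2\Bigr\|^2\ \ge\ \|p\|^2+\frac14\|x-a\|^2 .$$
Move the token from $a$ to a point of $H$ at distance at least $\rho/2$, and repeat with the new pair. At most $16$ such moves are possible while the tokens stay in the ball.

Now let the tokens be vertices of a polytope $Q$. Making one move amounts to leaving a ball of radius $\rho/2$ in the graph of $Q\cap H$. The radius has been halved, at the price of a constant factor and one cut. This suggests a bound polynomial in the ratio between the largest and the smallest relevant length, and hence in $\Gamma$.

To do better we will measure coordinates on a relative scale. Coordinates that still vary by large factors will essentially just be counted. The choice of the moving token will then have a second effect: it reduces this count by a constant factor.

## 3 Levels, cuts and slabs

Fix a polyhedron $P$ as in Theorem 1 and two distinct vertices $u,v$. We write $\operatorname{dist}$ for the distance in the graph of $P$.

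**Normalization.** In slack coordinates, $P$ is the intersection of a nonnegative orthant with an affine subspace of codimension at most $r$. So every vertex has at most $r$ positive coordinates. We pass to the face defined by the coordinates that vanish at both $u$ and $v$, and we delete these coordinates. This does not decrease $\operatorname{dist}(u,v)$. From now on $n$ denotes the number of remaining coordinates, so $2\le n\le2r$.

We scale each coordinate so that its positive values at vertices lie in $[2n,2n\Gamma]$. Then we translate by the all-ones vector. We arrive at $P=L\cap[1,\infty)^n$ for an affine subspace $L$, where
$$\text{every coordinate of a vertex of }P\text{ equals }1\text{ or lies in }[2n+1,\,3n\Gamma].\tag{1}$$

**Parameters.** Fix any $\gamma$ with $0<\gamma\le1/100$. Let
$$\sigma_j:=\left(\tfrac45\right)^{j-1}n^2\,\Gamma^\gamma\qquad(j=1,2,\dots).$$
Let $h$ be the least index with $\sigma_h<1$, and put $\lambda:=2^{h+1}n$.

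The only earlier diameter bound that we use is Larman's, in the following form (see [11], and [7] for unbounded polyhedra): *a pointed polyhedron of dimension $e$ with at most $n$ facets has diameter at most $2^e n$.* In particular, every face of $P$ of dimension at most $h+1$ has diameter at most $\lambda$.

**Carriers and levels.** The *carrier* of a point $x\in P$ is the smallest face containing it, namely $\{y\in P: y_i=1\text{ whenever }x_i=1\}$. The *level* of $x$ is
$$t(x):=\min\{\operatorname{dist}(u,w): w\text{ is a vertex of the carrier of }x\}.$$
For a vertex $w$ of $P$ we have $t(w)=\operatorname{dist}(u,w)$.

**Cuts and slabs.** A *$j$-cut* is a nonempty bounded set $Q$ obtained by intersecting $P$ with at most $j$ closed half-spaces. Let $I=[\alpha,\beta]$ be an interval, of length $|I|=\beta-\alpha$. We say that $Q$ *spans* $I$ if $Q$ has a vertex of level at most $\alpha$ and a vertex of level at least $\beta$. The *slab* $Q[I]$ is the set of vertices of $Q$ whose level lies in $I$. Levels always refer to $P$.

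**Lemma 4.** *Let $Q$ be a $j$-cut with $j\le h$.*

- (a) *Every $e$-dimensional face of $Q$ lies in a face of $P$ of dimension at most $e+j$.*
- (b) *If $H$ is a closed half-space, then every vertex of $Q\cap H$ is a vertex of $Q$ or lies on an edge of $Q$.*
- (c) *The levels of two points on a common edge of $Q$ differ by at most $\lambda$.*
- (d) *If $Q$ spans $I$, then $Q[J]\neq\emptyset$ for every closed interval $J\subseteq I$ of length $\lambda$.*

*Proof.* (a) Let $x$ lie in the relative interior of a face $G$ of $Q$, and let $F$ be its carrier. Then $G\subseteq F$. The directions parallel to $F$ and to all the cutting hyperplanes form a space of dimension at least $\dim F-j$. We can move $x$ a little both ways in each such direction without leaving $Q$. Hence $\dim G\ge\dim F-j$.

(b) This is the same argument, with $Q$ in place of $P$ and a single half-space.

(c) By (a), both carriers lie in one face of $P$ of dimension at most $h+1$. That face has diameter at most $\lambda$.

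(d) The graph of $Q$ is connected. Follow a path from a vertex of level at most $\min I$ to one of level at least $\max I$. By (c), its first vertex of level at least $\min J$ belongs to $Q[J]$. ∎

## 4 Construction

We now define the sets that replace the balls of Section 2, and the potential that replaces the squared norm.

**Two gauges.** For positive reals $q,z$ let
$$D(q,z):=z^{\gamma-1}\bigl(\sqrt q-\sqrt z\bigr)^2,\qquad B(q,z):=z^\gamma+\gamma z^{\gamma-1}(q-z)-q^\gamma .$$
Thus $D$ measures the relative deviation of $q$ from $z$, with weight $z^\gamma$. The quantity $B$ is the gap between the concave function $q^\gamma$ and its tangent at $z$.

**Lemma 5.** *Let $q,z,a,b,x$ be positive reals. Put $p=(a+b)/2$ and $\delta=D(a,z)+D(b,z)$.*

- (a) $\gamma D(q,z)\le B(q,z)\le D(q,z)$.
- (b) $q^\gamma\le(1+\gamma)z^\gamma+\gamma D(q,z)$.
- (c) $|p^{\gamma-1}-z^{\gamma-1}|\cdot|b-a|\le6\delta$.
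- (d) *If $b>3a$, then $p^\gamma\le48\delta$.*
- (e) *If $b\le3a$, then $D(x,a)\le72\,D\bigl(\frac{x+b}2,p\bigr)$.*

*Proof.* All expressions are homogeneous of degree $\gamma$, so in (a)–(d) we may assume $z=1$.

(a) The weighted inequality of arithmetic and geometric means gives
$$q^\gamma\le1-2\gamma+2\gamma\sqrt q.\tag{2}$$
This is equivalent to $\gamma D\le B$. The same inequality of means gives
$$D-B=(1-\gamma)q+\gamma+q^\gamma-2\sqrt q\ \ge\ q^{1-\gamma}+q^\gamma-2\sqrt q\ \ge\ 0.$$

(b) Combine (2) with $2(\sqrt q-1)\le1+(\sqrt q-1)^2$.

(c) We have $\delta=(\sqrt a-1)^2+(\sqrt b-1)^2$, and the function $q\mapsto(\sqrt q-1)^2$ is convex. Therefore
$$(\sqrt b-\sqrt a)^2\le2\delta,\qquad(\sqrt p-1)^2\le\delta/2.\tag{3}$$
Moreover $|p^{\gamma-1}-1|\le|p-1|/p$.

If $p<1/4$, the left side of (c) is at most $|b-a|/p\le2$, while $\delta\ge1/2$ by (3).

If $p\ge1/4$, we use $|b-a|\le2\sqrt p\,|\sqrt b-\sqrt a|$. The left side of (c) is then at most
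$$2\bigl(1+p^{-1/2}\bigr)\,|\sqrt p-1|\,|\sqrt b-\sqrt a|\ \le\ 6\sqrt{\delta/2}\,\sqrt{2\delta}=6\delta .$$

(d) Since $p\le b$, it suffices to bound $b^\gamma$. If $b\le1/4$, then $\delta\ge1/4$ and $b^\gamma\le1$. If $b>1/4$, then $b^\gamma\le4b$, and (3) gives $\delta\ge\frac12(1-3^{-1/2})^2\,b\ge b/12$.

(e) Write $p'=(x+b)/2$, and use the identity $D(q,z)=z^{\gamma-1}(q-z)^2/(\sqrt q+\sqrt z)^2$. From $p\le2a$ we get $p^{\gamma-1}\ge a^{\gamma-1}/2$. We also have $(p'-p)^2=(x-a)^2/4$ and
$$\sqrt{p'}+\sqrt p\le\sqrt{x/2}+\sqrt{3a/2}+\sqrt{2a}\le3\bigl(\sqrt x+\sqrt a\bigr).$$
The three factors multiply to $2\cdot4\cdot9=72$. ∎

**Small sets.** In the next definition, the coordinates in $S$ may vary by large factors, and $\sigma$ bounds a weighted count of them. The other coordinates are collectively close to a reference point.

**Definition 6.** Let $\sigma>0$. A set $X\subseteq P$ is *$\sigma$-small* if there are $S\subseteq\{1,\dots,n\}$ and $z\in[1,\infty)^n$ such that every $q\in\operatorname{conv}X$ satisfies
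$$\sum_{i\in S}q_i^\gamma\le\sigma\qquad\text{and}\qquad\sum_{i\notin S}D(q_i,z_i)\le\frac{\sigma}{1000}.$$
We call $(S,z)$ a *witness*.

Subsets of $\sigma$-small sets are $\sigma$-small. The recursion will end when $\sigma$ drops below $1$, for the following reason.

**Lemma 7.** *If $a$ and $b$ lie in a $\sigma$-small set with $\sigma<1$, then their carriers share a vertex.*

*Proof.* Let $(S,z)$ be a witness. All coordinates are at least $1$, so $S=\emptyset$. Since $z_i\ge1$, both $\sqrt{a_i/z_i}$ and $\sqrt{b_i/z_i}$ lie in $[0.96,1.04]$. Hence $b_i\le2a_i$ for all $i$.

Let $Z=\{i:a_i=1\}$. Then $\sum_{i\in Z}(b_i-1)\le n$. The point $b$ is a convex combination of vertices of its carrier plus a nonnegative vector. So one of these vertices, $w$, satisfies $\sum_{i\in Z}(w_i-1)\le n$. By (1) we have $w_i=1$ for all $i\in Z$. Thus $w$ lies in the carrier of $a$. ∎

**The potential.** Given a $\sigma$-small set $X$ with witness $(S,z)$, define on the positive orthant
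$$\Psi(q):=\sum_{i\in S}q_i^\gamma-\sum_{i\notin S}B(q_i,z_i).$$
By Lemma 5(a),
$$-\sigma\le\Psi(q)\le\sigma\qquad\text{for all }q\in\operatorname{conv}X.\tag{4}$$
The function $\Psi$ differs from $\sum_iq_i^\gamma$ by an affine function. It is therefore concave, and
$$\Psi(p')=\Psi(p)+\langle\nabla\Psi(p),\,p'-p\rangle-\sum_{i=1}^nB(p'_i,p_i).\tag{5}$$

The next lemma is the central step. It says that if we move the correct token, then the destinations that fail to lower the potential form a smaller set.

**Lemma 8.** *Let $X$ be $\sigma$-small with potential $\Psi$. Let $a,b\in X$ and $p=(a+b)/2$, with the two points named so that $\langle\nabla\Psi(p),b-a\rangle\le0$. Put*
$$H:=\{x:\langle\nabla\Psi(p),x-a\rangle\le0\}.$$
*Then $a,b\in H$, and the set*
$$Y:=\Bigl\{x\in P\cap H:\ \Psi\Bigl(\frac{x+b}2\Bigr)>\Psi(p)-10^{-5}\gamma\sigma\Bigr\}$$
*is $\frac45\sigma$-small.*

*Proof.* Clearly $a,b\in H$. We show that $(S',a)$ is a witness for $Y$, where
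$$S':=\{i:b_i>3a_i\}.$$

*Step 1: the weight of $S'$.* For $i\notin S$ let $\delta_i=D(a_i,z_i)+D(b_i,z_i)$, so that $\sum_{i\notin S}\delta_i\le0.002\sigma$. After division by $\gamma$, the assumption on $a$ and $b$ reads
$$\sum_{i\in S}p_i^{\gamma-1}(b_i-a_i)+\sum_{i\notin S}\bigl(p_i^{\gamma-1}-z_i^{\gamma-1}\bigr)(b_i-a_i)\le0.$$
By Lemma 5(c),
$$\sum_{i\in S}p_i^\gamma\,\frac{b_i-a_i}{p_i}\le0.012\,\sigma .$$
The quotient $(b_i-a_i)/p_i$ is always at least $-2$, and it is at least $1$ for $i\in S'$. Since $p\in\operatorname{conv}X$, it follows that
$$3\sum_{i\in S\cap S'}p_i^\gamma\ \le\ 2\sum_{i\in S}p_i^\gamma+0.012\,\sigma\ \le\ 2.012\,\sigma .$$
Lemma 5(d) gives $\sum_{i\in S'\setminus S}p_i^\gamma\le0.096\,\sigma$. Together,
$$\sum_{i\in S'}p_i^\gamma\le0.77\,\sigma.\tag{6}$$

*Step 2: the two conditions.* The set $Y$ is convex because $\Psi$ is concave. So it suffices to check Definition 6 for $x\in Y$. Put $p'=(x+b)/2$. Since $x\in H$ and $p'-p=(x-a)/2$, the linear term in (5) is nonpositive. Hence $\sum_iB(p'_i,p_i)\le10^{-5}\gamma\sigma$, and Lemma 5(a) yields
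$$\sum_{i=1}^nD(p'_i,p_i)\le10^{-5}\sigma.\tag{7}$$

We have $x_i\le2p'_i$. By Lemma 5(b), (6) and (7),
$$\sum_{i\in S'}x_i^\gamma\le2^\gamma\bigl((1+\gamma)\cdot0.77+10^{-5}\gamma\bigr)\sigma\le\tfrac45\sigma,$$
where we used $\gamma\le1/100$. By Lemma 5(e) and (7),
$$\sum_{i\notin S'}D(x_i,a_i)\le72\cdot10^{-5}\sigma\le\frac1{1000}\cdot\frac45\sigma .\qquad∎$$

## 5 Analysis

All three theorems of the introduction will follow from one estimate.

**Theorem 9.** *For every $0<\gamma\le1/100$ we have*
$$\operatorname{dist}(u,v)\le\bigl(n^2\,\Gamma^\gamma\bigr)^{21\log_2(1/\gamma)}.$$

**Small slabs are short.** Put
$$K:=\frac{2\cdot10^5}{\gamma},\qquad \ell_j:=4\lambda\,(2K)^{h-j}\quad(1\le j\le h).$$

**Lemma 10.** *Let $1\le j\le h$. If a $j$-cut $Q$ spans an interval $I$ and the slab $Q[I]$ is $\sigma_j$-small, then $|I|<\ell_j$.*

*Proof.* We use downward induction on $j$. Write $I=[\alpha,\beta]$. We may assume $|I|\ge4\lambda$. By Lemma 4(d) there are vertices $w^-,w^+\in Q[I]$ with
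$$t(w^-)\le\alpha+\lambda,\qquad t(w^+)\ge\beta-\lambda .$$

*Case $j=h$.* By Lemma 7, the carriers of $w^-$ and $w^+$ share a vertex $w$. By Lemma 4(a) both carriers have dimension at most $h$, and hence diameter at most $\lambda$. So $t(w^-)$ and $t(w^+)$ both lie in $[t(w)-\lambda,\,t(w)]$. This gives $|I|\le3\lambda$, a contradiction.

*Case $j<h$.* Let $\ell=\ell_{j+1}$, and fix a witness for $X=Q[I]$ with its potential $\Psi$. We regard $w^-$ and $w^+$ as tokens and call $t(w^+)-t(w^-)$ their *gap*. As long as the gap is at least $\ell+2\lambda$, we perform the following move.

Name the tokens $a$ and $b$ as in Lemma 8, and take $H$ and $Y$ from that lemma. Then $Q':=Q\cap H$ is a $(j+1)$-cut, and both tokens are vertices of $Q'$. Let
$$I':=\begin{cases}[\,t(a)+\lambda,\ t(a)+\lambda+\ell\,]&\text{if }a=w^-,\\[2pt] [\,t(a)-\lambda-\ell,\ t(a)-\lambda\,]&\text{if }a=w^+.\end{cases}$$
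The cut $Q'$ spans $I'$, and $|I'|=\ell_{j+1}$. By the induction hypothesis, $Q'[I']$ is not $\sigma_{j+1}$-small. But $Y$ is $\sigma_{j+1}$-small, so some $x\in Q'[I']$ lies outside $Y$. Since $x\in P\cap H$, this means
$$\Psi\Bigl(\frac{x+b}2\Bigr)\le\Psi\Bigl(\frac{a+b}2\Bigr)-10^{-5}\gamma\sigma_j.\tag{8}$$

If $x$ is a vertex of $Q$, put $a'=x$. Otherwise $x$ lies on an edge of $Q$, by Lemma 4(b). As $\Psi$ is concave, one endpoint $a'$ of this edge satisfies (8) in place of $x$. In both cases $|t(a')-t(x)|\le\lambda$, by Lemma 4(c). Hence $t(a')$ lies between $t(a)$ and $t(b)$, and it differs from $t(a)$ by at most $\ell+2\lambda$. In particular $a'\in Q[I]$.

We move the token from $a$ to $a'$. The half-space $H$ is now discarded, and the next move starts again from $Q$.

Each move lowers the potential of the midpoint of the tokens by at least $10^{-5}\gamma\sigma_j$. By (4) there are at most $K$ moves. Each move reduces the gap by at most $\ell+2\lambda$, and the final gap is less than $\ell+2\lambda$. Using $\ell\ge4\lambda$, we conclude
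$$|I|<2\lambda+(K+1)(\ell+2\lambda)\le\bigl(\tfrac32K+2\bigr)\ell\le2K\ell=\ell_j .\qquad∎$$

*Proof of Theorem 9.* Let
$$Q=P\cap\Bigl\{x:\sum_ix_i\le3n^2\Gamma\Bigr\}.$$
This is a $1$-cut. By (1) it has $u$ and $v$ among its vertices, so it spans $I=[0,\operatorname{dist}(u,v)]$. By concavity, every $q\in Q$ satisfies
$$\sum_iq_i^\gamma\le n(3n\Gamma)^\gamma\le n^2\Gamma^\gamma=\sigma_1 .$$
So $Q[I]$ is $\sigma_1$-small, with $S=\{1,\dots,n\}$. Lemma 10 gives
$$\operatorname{dist}(u,v)<\ell_1=16n\,(4K)^{h-1}\le n\,(4K)^h .$$
We have $4K\le10^6/\gamma\le\gamma^{-4}$. Since $\sigma_1\ge4$, we also have $h\le2+\log_{5/4}\sigma_1\le5\log_2\sigma_1$. Thus $(4K)^h\le\sigma_1^{20\log_2(1/\gamma)}$. Finally $n\le\sigma_1$, and the theorem follows. ∎

**Choosing $\gamma$.** Recall that $n\le2r\le r^2$. Since $u$ and $v$ were arbitrary, the original polyhedron has diameter at most
$$\bigl(r^4\,\Gamma^\gamma\bigr)^{21\log_2(1/\gamma)}.\tag{9}$$

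*Proof of Theorem 1.* Take $1/\gamma=100+\log\Gamma/\log r$. Then $\Gamma^\gamma\le r$, and (9) is at most $r^{105\log_2(1/\gamma)}$. ∎

*Proof of Theorem 2.* Take $\gamma=(\varepsilon/100)^2$. The exponent of $\Gamma$ in (9) is $21\gamma\log_2(1/\gamma)\le42\sqrt\gamma\le\varepsilon$. The exponent of $r$ is $168\log_2(100/\varepsilon)$. ∎

*Proof of Theorem 3.* Here $n$ is as in the statement of that theorem. In each case the corank is at most $n$, and each facet is defined by one of the $n$ inequalities.

In case (a), a positive slack at a vertex is the absolute value of a quotient of two nonzero subdeterminants of $(A\,|\,b)$. It therefore lies in $[1/k,k]$, and $\Gamma\le k^2$.

In case (b), there are at most $n$ variables, because $P$ is pointed. Every facet contains a vertex, so its slacks at vertices are integers between $0$ and $2nk^2$. Hence $\Gamma\le2nk^2$.

In case (c), we have $\Gamma\le k$.

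Now apply Theorem 1 with $r=n$. ∎

## 6 Conclusion

**Outlook.** The exponent in Theorem 1 grows only because Lemma 10 allows on the order of $1/\gamma$ moves at each depth of the recursion. We do not know whether the diameter is polynomial in $r$ and $\log\Gamma$. That would give a polynomial bound in the encoding length for all rational polytopes.

Two further questions remain. The first is whether Theorem 3(a) holds for an arbitrary right-hand side, as the bounds in [1, 3] do. The second is whether equally short paths can be made monotone and found by a pivoting rule. Our proof uses the unknown levels $t(x)$ and is not constructive.

**Remark on the dependence on $\Gamma$.** We have not optimized the constants. Read backwards, Theorem 1 says that a polytope of corank $r$ and diameter $r^E$ has
$$\log\Gamma\ \ge\ \bigl(2^{E/105}-100\bigr)\log r .$$
So along any sequence of counterexamples to the polynomial Hirsch conjecture with $E\to\infty$, the slack ratio must outgrow every fixed power of the diameter itself. A sequence with diameter $r^{\Omega(\log r)}$ must have slack ratio $2^{r^{\Omega(1)}}$.
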